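\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\Hh}{H^{\frac12}}
\newcommand{\dHh}{\dot H^{\frac12}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The two-dimensional long wave--short wave system]
{Global well-posedness for the two-dimensional long wave--short wave resonance system}
\author{Claude}
\date{Autonomous unpublished manuscript}

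\begin{abstract}
We study the Cauchy problem for the system that governs the resonant interaction, in the plane, of a long wave with finitely many short wave packets. The system is mass-critical, it has no dispersion in the transverse direction, and neither its momentum nor its energy has a sign. Its one-dimensional version has been known to be globally well-posed since the 1990s, whereas the two-dimensional literature deals with explicit solutions and integrable cases. We prove global well-posedness for all data in $L^2_yH^{\frac12}_x\times L^2$, with no restriction on their size and no integrability assumption on the coefficients. The solutions stay bounded in this space, the long wave converges in $L^2$ as $t\to\pm\infty$, and smooth data give global smooth solutions. The main tool is a time-independent estimate for the one-dimensional Schr\"odinger equation with a real potential in $L^2_{t,x}$, whose right-hand side is linear in the norm of the potential. It comes from a trace inequality for determinants of the propagator and a bilinear virial identity.
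\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the global Cauchy problem for the two-dimensional long wave--short wave resonance system:
\begin{equation}\label{LS}
\left\{
\begin{aligned}
&i(\partial_t+c_j\partial_y)S_j+\alpha_j\partial_x^2S_j=\beta_jLS_j,\qquad 1\le j\le n,\\
&\partial_tL=\partial_x\sum_{j=1}^n\gamma_j|S_j|^2,\qquad (x,y)\in\R^2,
\end{aligned}
\right.
\end{equation}
with data
\begin{equation}\label{data}
(S,L)|_{t=0}=(S^0,L^0)\in\cX:=L^2\big(\R_y;\Hh(\R_x;\C^n)\big)\times L^2(\R^2;\R).
\end{equation}
Here $c_j,\alpha_j,\beta_j,\gamma_j$ are arbitrary nonzero real numbers.

The $S_j$ are the envelopes of short waves whose group velocity in the direction $x$ equals the speed of the long wave $L$. In one space dimension, this resonance was described by Benney \cite{Benney}, Djordjevic--Redekopp \cite{DR} and Yajima--Oikawa \cite{YO}. The planar system with $n=1$ was derived by Oikawa, Okamura and Funakoshi \cite{OOF} for a two-layer fluid. It is integrable, and belongs to a family of equations studied by Mel'nikov \cite{Melnikov}, Fokas \cite{Fokas} and Maccari \cite{Maccari}. The system with $n=2$ and $c_2=-c_1$ was derived in the same physical setting by Ohta, Maruno and Oikawa \cite{OMO}, and does not seem to be integrable \cite{MOO}.

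For every choice of the coefficients, smooth decaying solutions conserve the mass, the momentum and the energy:
\begin{align*}
M&=\sum_j\int_{\R^2}|S_j|^2,\qquad
P=\frac12\int_{\R^2}L^2-\sum_j\frac{\gamma_j}{\beta_j}\im\int_{\R^2}\overline{S_j}\,\partial_xS_j,\\
E&=\sum_j\frac{\gamma_j}{\beta_j}\int_{\R^2}\Big(\alpha_j|\partial_xS_j|^2+c_j\im(\overline{S_j}\,\partial_yS_j)+\beta_jL|S_j|^2\Big).
\end{align*}
The space $\cX$ is the natural domain of $P$. The system is mass-critical, since the scaling
\[
(S,L)\longmapsto(\mu^{\frac32}S,\mu^2L)(\mu^2t,\mu x,\mu^2y),\qquad\mu>0,
\]
preserves both \eqref{LS} and $M$.

For solutions that do not depend on $y$, the Cauchy problem has been studied in detail when $n=1$. Global well-posedness goes back to Tsutsumi--Hatano \cite{TH} and Lauren\c{c}ot \cite{Laurencot}, and the local theory at low regularity was developed in \cite{BOP,GTV}. That problem is mass-subcritical, and a combination of $E$ and $P$ controls the $H^1\times L^2$ norm. In the plane this control is lost, because $E$ contains the indefinite term $\im(\overline{S_j}\partial_yS_j)$ and no other derivative in $y$. Many explicit solutions of \eqref{LS} have been constructed, see for instance \cite{MOO,OMO,OOF}, and a characteristic version of the case $n=1$ was treated by inverse scattering in \cite{Fokas}. Local well-posedness is known for the related Benney--Roskes system, which does disperse in $y$; see \cite{LMS}. To our knowledge, global existence for general data in \eqref{LS} has remained open, even for $n=1$ and data in the Schwartz class.

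We answer this question for all values of the coefficients. By a \emph{solution} on a compact interval $I$, we mean a pair $(S,L)\in C(I;\cX)$ that satisfies \eqref{LS} in the sense of distributions and such that
\[
L\in\cY(I):=L^2\big(\R_y;C(I;L^2(\R_x;\R))\big).
\]
The last condition holds as soon as $\partial_tL\in L^2(I\times\R^2)$, so it is automatic for solutions with values in $H^\infty(\R^2)$. On other intervals, we require these properties on each compact subinterval.

\begin{theorem}\label{main}
For every $(S^0,L^0)\in\cX$, the problem \eqref{LS}--\eqref{data} has a unique solution on $\R$. Moreover:
\begin{enumerate}
\item The solution satisfies
\begin{equation}\label{bound}
\sup_{t\in\R}\|(S,L)(t)\|_{\cX}<+\infty,
\end{equation}
and $L(t)$ has limits in $L^2(\R^2)$ as $t\to\pm\infty$.
\item For every $T>0$, the data-to-solution map is $C^\infty$ from $\cX$ to $C([-T,T];\cX)$.
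\item If the derivatives in $(x,y)$ of order at most $m$ of the data belong to $\cX$, then those of the solution belong to $C(\R;\cX)$. In particular, data in $H^\infty(\R^2)$ give solutions in $C^\infty(\R;H^\infty(\R^2))$.
\end{enumerate}
\end{theorem}

\begin{remark}
The space $\cX$ lies half a derivative above the scale-invariant space, and we do not consider rougher data. We also make no claim on the scattering of the short waves or on the boundedness in time of higher norms.
\end{remark}

The method applies as well to the equation of Fokas \cite{Fokas},
\begin{equation}\label{Fokas}
i\partial_tq+\partial_x^2q=\pm2q\int_{-\infty}^y\partial_x|q|^2(t,x,y')\,dy',
\end{equation}
for which it gives an explicit bound, without any weight on the data.

\begin{theorem}\label{thF}
For every $q^0\in L^2_y\Hh_x$, equation \eqref{Fokas} has a unique solution with $q(0)=q^0$ such that $q\in L^2_y(C([-T,T];\Hh_x))$ and $\partial_x|q|^2\in L^1_y(L^2([-T,T]\times\R))$ for all $T>0$. It satisfies
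\[
\sup_{t\in\R}\|q(t)\|_{L^2_y\dHh_x}\le e^{C\|q^0\|_{L^2}^2}\,\|q^0\|_{L^2_y\dHh_x}.
\]
\end{theorem}

Along a characteristic $y=\eta+c_jt$, the short wave $S_j$ solves a one-dimensional linear Schr\"odinger equation whose potential is the restriction of $L$. The derivative of its density is in turn a source for $L$. Perturbation theory bounds this source by a superlinear function of the potential, which does not rule out blow-up. We shall prove that the solution of $i\partial_tu+\partial_x^2u=Vu$, $u(0)=u_0$, with $V$ real, satisfies
\begin{equation}\label{key}
\big\|\partial_x|u|^2\big\|_{L^2_{t,x}}\le C\|u_0\|_{L^2}\Big(\|u_0\|_{\dHh}+\|V\|_{L^2_{t,x}}\|u_0\|_{L^2}\Big)
\end{equation}
on any time interval, with an absolute constant. The potential enters linearly, and its coefficient is the conserved mass carried by the characteristic.

The proof of \eqref{key} builds on two known tools. The first is the trace formula for the principal minors of a transfer matrix, which is classical in inverse scattering \cite{NMPZ}; see also \cite{Manakov} for the scattering theory of the time-dependent Schr\"odinger operator. Denisov \cite{Denisov} used inequalities of this kind to bound Sobolev norms of linear evolutions on average in a parameter. Here that parameter is a quasi-momentum, so that the average becomes an estimate for a single equation on the line. The second tool is the bilinear virial identity of Planchon--Vega \cite{PV} and Colliander--Grillakis--Tzirakis \cite{CGT}. We also use it with frequency localization and translations, as Ifrim and Tataru do in \cite{IT}. For $V=0$, estimates of the type \eqref{key} are due to Ozawa--Tsutsumi \cite{OT}. The idea of obtaining global solutions from a slowly growing bound on the long wave appears in Colliander--Holmer--Tzirakis \cite{CHT}, and non-concentration of a critical mass along characteristics was exploited by Candy \cite{Candy} for the Thirring model.

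Section~\ref{lin} deals with the linear equation: it contains the perturbative theory, the trace inequality and the proof of \eqref{key}. Theorems~\ref{main} and~\ref{thF} are proved in Section~\ref{proof}. Two appendices recall the virial identity and bound the functional that occurs in it.

We normalize the Fourier transform to be unitary, and write $D=-i\partial_x$ and $\tau_hu=u(\cdot-h)$. Scalar products are linear in the first variable. Constants are absolute in Section~\ref{lin}, and may depend on $n$ and on the coefficients of \eqref{LS} in Section~\ref{proof}. Any further dependence is shown by a subscript.

\section{Preliminary results on the linear Schr\"odinger equation with a square integrable potential}\label{lin}

In this section $I=[0,T]$, $V\in L^2(I\times\R)$, and we consider, in Duhamel form, the problem
\begin{equation}\label{S}
i\partial_tu+\partial_x^2u=Vu,\qquad u(0)=u_0\in\Hh(\R).
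\end{equation}

\subsection{Perturbative estimates}
We first allow $V$ to be complex valued, so that the dependence on $V$ will follow from Cauchy's inequalities.

\begin{proposition}\label{pert}
The problem \eqref{S} has a unique solution $u=\cU_Vu_0$ in $L^2(I;L^4(\R))$. It belongs to $C(I;\Hh)$. Setting
$\cB_V(u_0,v_0)=\partial_x\big(\cU_Vu_0\,\overline{\cU_{\overline V}v_0}\big)$,
we have, for $\|V\|_{L^2}\le A$,
\begin{equation}\label{pertest}
\|\cU_Vu_0\|_{C(I;\Hh)}\le C_{A,T}\|u_0\|_{\Hh},\qquad
\|\cB_V(u_0,v_0)\|_{L^2(I\times\R)}\le C_{A,T}\|u_0\|_{\Hh}\|v_0\|_{\Hh}.
\end{equation}
The maps $V\mapsto\cU_V$ and $V\mapsto\cB_V$ are holomorphic for the corresponding operator norms, and each of their derivatives is bounded on bounded sets. All these bounds are uniform for bounded $T$.
\end{proposition}

The proof requires a lemma. For $w\in C^1([0,1];H^\infty(\R))$, put $f=(i\partial_t+\partial_x^2)w$ and
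\[
[w]^2:=\|w\|_{L^\infty_tL^2_x}^2+\sup_{h\in\R}\|f\,\tau_hw\|_{L^1_{t,x}}.
\]
This quantity is invariant under translations in $x$.

\begin{lemma}\label{bil}
Let $u,v\in C^1([0,1];H^\infty)$ have spatial frequencies in $[-2\lambda,2\lambda]$. Then
\[
\|\partial_x(u\bar v)\|_{L^2([0,1]\times\R)}\lesssim\lambda^{\frac12}[u][v].
\]
\end{lemma}

\begin{proof}
On these frequencies, $\partial_x$ is a convolution with a kernel whose $L^1$ norm is $O(\lambda)$. With the notation of Appendix~\ref{appA}, we therefore have
\[
\|\rho_u\|_{L^\infty_tL^1_x}+\|r_u\|_{L^1_{t,x}}\lesssim[u]^2,\qquad
\|p_u\|_{L^\infty_tL^1_x}+\|s_u\|_{L^1_{t,x}}\lesssim\lambda[u]^2,
\]
and likewise for $v$. It remains to integrate \eqref{virial} over $[0,1]$.
\end{proof}

We shall also use the Christ--Kiselev lemma \cite{CK}, in the form given in \cite[Lemma 2.4]{Tao}. Let $X,Y$ be Banach spaces, let $K(t,s):X\to Y$ be a continuous operator-valued kernel, and let $1\le p<q\le\infty$. If $F\mapsto\int K(t,s)F(s)\,ds$ is bounded from $L^p_tX$ to $L^q_tY$, then so is $F\mapsto\int_{s<t}K(t,s)F(s)\,ds$, with a norm at most $C_{p,q}$ times larger.

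\begin{proof}[Proof of Proposition~\ref{pert}]
Since $\|e^{it\partial_x^2}\|_{L^{4/3}\to L^4}\lesssim|t|^{-1/4}$, Young's inequality gives
\[
\Big\|\int_0^te^{i(t-s)\partial_x^2}(Vw)(s)\,ds\Big\|_{L^2(I;L^4)}\lesssim T^{\frac14}\|V\|_{L^2}\|w\|_{L^2(I;L^4)}.
\]
Applied on consecutive short intervals, this proves uniqueness.

\smallskip
\noindent\emph{Small smooth potentials.} Let $T=1$, $V\in C_c^\infty(\R^2)$ and $u_0\in H^\infty$, so that $u\in C^1(I;H^\infty)$. Let $\Delta_\lambda$, $\lambda=1,2,4,\dots$, be a smooth Littlewood--Paley decomposition in $x$ with real even symbols. The symbol of $\Delta_1$ is supported in $|\xi|\le2$, and that of $\Delta_\lambda$ in $\lambda/2\le|\xi|\le2\lambda$ for $\lambda\ge2$. Set
\[
u_\lambda=\Delta_\lambda u,\qquad d_\lambda=[u_\lambda]+\|u_\lambda\|_{L^4_{t,x}},\qquad d^2=\sum_\lambda\lambda\,d_\lambda^2.
\]
Then $d<\infty$ and $\sum_\lambda d_\lambda\lesssim d$. If $\nu\le\lambda/8$, the frequencies of $u_\lambda\tau_h\overline{u_\nu}$ have modulus at least $\lambda/4$, and Lemma~\ref{bil} yields
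\begin{equation}\label{hl}
\sup_h\|u_\lambda\,\tau_hu_\nu\|_{L^2_{t,x}}\lesssim\lambda^{-\frac12}d_\lambda d_\nu,\qquad
\|u_\nu\,\Delta_\lambda e^{it\partial_x^2}\phi\|_{L^2_{t,x}}\lesssim\lambda^{-\frac12}d_\nu\|\phi\|_{L^2}.
\end{equation}

Denote by $V^\lambda$ the part of $V$ with spatial frequencies $\lambda/4\le|\xi|\le4\lambda$. The source in the equation for $u_\lambda$ is
\begin{equation}\label{src}
f_\lambda=\sum_{\nu\le\lambda/8}\Delta_\lambda(V^\lambda u_\nu)+\sum_{\nu>\lambda/8}\Delta_\lambda(Vu_\nu).
\end{equation}
Put
\[
\sigma_\lambda=\lambda^{-\frac12}\|V^\lambda\|_{L^2}\sum_{\nu\le\lambda/8}d_\nu+\|V\|_{L^2}\sum_{\nu>\lambda/8}d_\nu.
\]
The convolution kernels of the $\Delta_\lambda$ are bounded in $L^1$. Using the first estimate of \eqref{hl} for the first sum in \eqref{src}, and the $L^4$ norms for the second, we obtain
\[
\sup_h\|f_\lambda\tau_hu_\lambda\|_{L^1_{t,x}}\lesssim\sigma_\lambda d_\lambda.
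\]
As $\|u_\lambda\|_{L^\infty_tL^2_x}^2\le\|\Delta_\lambda u_0\|_{L^2}^2+2\|f_\lambda u_\lambda\|_{L^1_{t,x}}$, it follows that
\begin{equation}\label{d1}
[u_\lambda]^2\lesssim\|\Delta_\lambda u_0\|_{L^2}^2+\sigma_\lambda d_\lambda.
\end{equation}

We next claim that
\begin{equation}\label{d2}
\|u_\lambda\|_{L^4_{t,x}}\lesssim\|\Delta_\lambda u_0\|_{L^2}+\sigma_\lambda.
\end{equation}
The free evolution and the second sum in \eqref{src} are handled by the Strichartz estimates for the pair $(8,4)$, since $L^8_tL^4_x\subset L^4_{t,x}$ and $L^{4/3}_{t,x}\subset L^{8/7}_tL^{4/3}_x$ on $[0,1]$. For $\nu\le\lambda/8$, the second estimate of \eqref{hl} and duality give
\[
\Big\|\int_0^1e^{-is\partial_x^2}\Delta_\lambda(Wu_\nu)(s)\,ds\Big\|_{L^2}\lesssim\lambda^{-\frac12}d_\nu\|W\|_{L^2_{t,x}}
\]
for all $W\in L^2_{t,x}$. We compose with $e^{it\partial_x^2}$, apply the Christ--Kiselev lemma with $p=2$ and $q=4$, and take $W=V^\lambda$. This proves \eqref{d2}.

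By \eqref{d1} and \eqref{d2}, $d_\lambda\lesssim\|\Delta_\lambda u_0\|_{L^2}+\sigma_\lambda$. The bound $\sum_\lambda\|V^\lambda\|_{L^2}^2\lesssim\|V\|_{L^2}^2$ and Young's inequality for sequences show that $\sum_\lambda\lambda\sigma_\lambda^2\lesssim\|V\|_{L^2}^2d^2$. Hence there is $\varepsilon_0>0$ such that
\[
d\lesssim\|u_0\|_{\Hh}\quad\text{whenever }\|V\|_{L^2}\le\varepsilon_0.
\]
This gives the first estimate of \eqref{pertest} for such $V$.

Let $v=\cU_{\overline V}v_0$ with $v_0\in H^\infty$, and let $d'_\lambda,d'$ be the corresponding quantities. For each $\lambda$, the function $\sum_{\nu\le\lambda/8}u_\lambda\overline{v_\nu}$ has frequencies of size $\lambda$. Almost orthogonality and Lemma~\ref{bil} give
\[
\Big\|\sum_{\nu\le\lambda/8}\partial_x(u_\lambda\overline{v_\nu})\Big\|_{L^2}^2\lesssim\sum_\lambda\lambda d_\lambda^2\Big(\sum_\nu d'_\nu\Big)^2\lesssim(dd')^2,
\]
where the sum on the left runs over both indices. The terms with $\lambda\le\nu/8$ are symmetric. By Bernstein's inequality and the $L^4$ bounds, the remaining terms contribute at most $C\sum_{\lambda/8<\nu<8\lambda}\lambda d_\lambda d'_\nu\lesssim dd'$ to the norm. The second estimate of \eqref{pertest} follows.

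\smallskip
\noindent\emph{General potentials.} The dilation $u(\mu^2t,\mu x)$ multiplies the $L^2$ norm of the potential by $\mu^{1/2}$. For $A\ge\varepsilon_0$ and smooth $V$ with $\|V\|_{L^2}\le A$, we thus get \eqref{pertest} on intervals of length $(\varepsilon_0/A)^4$, and by iteration on $[0,T]$.

For $V,W\in C_c^\infty$ and smooth data, the Dyson series shows that $z\mapsto\cU_{V+zW}u_0$ and $z\mapsto\cB_{V+zW}(u_0,v_0)$ are entire. By \eqref{pertest} and density of the data, they are entire in operator norm. Cauchy's inequality then shows that $\cU_V$ and $\cB_V$ are Lipschitz in $V$ on $L^2$-bounded subsets of $C^\infty_c$. They extend by density to all $V\in L^2$, and $\cU_Vu_0$ still solves \eqref{S}. The extensions are bounded on bounded sets, and on each complex line they are locally uniform limits of entire functions. They are therefore holomorphic, and Cauchy's inequalities bound their derivatives. Uniformity in $T$ is obtained by extending $V$ by zero.
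\end{proof}

From now on $V$ is real. Then $\|u(t)\|_{L^2}$ is constant and $\cB_V(u_0,u_0)=\partial_x|u|^2$. By Proposition~\ref{pert}, it is enough to prove Propositions~\ref{H12} and~\ref{keyprop} below for $V\in C_c^\infty(\R^2)$ and $u_0\in C_c^\infty(\R)$.

\subsection{A trace inequality and the control of the $\dHh$ norm}
We begin with the finite-dimensional trace inequality (compare \cite{Denisov,NMPZ}), and include its short proof.

\begin{lemma}\label{trace}
Let $\Lambda\ge0$ be a Hermitian matrix whose kernel is spanned by a unit vector $e$, and let $\Pi$ be the orthogonal projection onto $e^\perp$. Let $K(t)$, $t\in[0,T]$, be a continuous family of Hermitian matrices. Define $a(\xi)=\langle\psi(T),e\rangle$, where
\[
i\psi'=(\xi\Lambda+K(t))\psi,\qquad\psi(0)=e.
\]
Then $|a|\le1$ on $\R$ and, with $\Lambda^{-1}$ the inverse of $\Lambda$ on $e^\perp$,
\[
-\int_\R\ln|a(\xi)|^2\,d\xi\le2\pi\int_0^T\big\langle\Lambda^{-1}\Pi K(t)e,\Pi K(t)e\big\rangle\,dt.
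\]
\end{lemma}

\begin{proof}
Subtracting the real scalar $\langle K(t)e,e\rangle$ from $K(t)$ changes neither $|a|$ nor $\Pi Ke$. We may thus assume that $b(t):=K(t)e$ is orthogonal to $e$. The function $a$ is entire. Since $\frac d{dt}|\psi|^2=2\im\xi\,\langle\Lambda\psi,\psi\rangle$, we have $|\psi|\le1$ and $|a|\le1$ for $\im\xi\le0$.

Take $\xi=-i\kappa$ with $\kappa\to+\infty$, and write $\psi=\theta e+\phi$ with $\phi=\Pi\psi$. Then
\[
\theta'=-i\langle\phi,b\rangle,\qquad\phi(t)=-i\int_0^te^{-\kappa(t-s)\Lambda}\,\Pi K(s)\psi(s)\,ds.
\]
Hence $\phi=O(\kappa^{-1})$ and $\psi=e+O(\kappa^{-1})$, uniformly on $[0,T]$. Inserting this in the formula for $\phi$, we see that $\kappa\phi(t)\to-i\Lambda^{-1}b(t)$ for every $t>0$. By dominated convergence,
\begin{equation}\label{asym}
a(-i\kappa)=1-\frac1\kappa\int_0^T\langle\Lambda^{-1}b,b\rangle\,dt+o(\kappa^{-1}).
\end{equation}
The Poisson--Jensen inequality for bounded holomorphic functions in a half-plane gives
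\[
-\frac1\pi\int_\R\frac{\kappa^2}{\xi^2+\kappa^2}\ln|a(\xi)|\,d\xi\le-\kappa\ln|a(-i\kappa)|.
\]
We conclude by \eqref{asym} and monotone convergence.
\end{proof}

\begin{proposition}\label{H12}
If $V$ is real, the solution of \eqref{S} satisfies
\begin{equation}\label{H12est}
\sup_{t\in I}\|u(t)\|_{\dHh}\le\|u_0\|_{\dHh}+\frac1{\sqrt2}\|V\|_{L^2(I\times\R)}\|u_0\|_{L^2}.
\end{equation}
\end{proposition}

\begin{proof}
As $T$ is arbitrary, it suffices to estimate $u(T)$. Choose $\delta>0$ so small that $V(t)$ and $u_0$ are supported in $|x|<\pi/\delta$. Let
\[
V_\delta(t,x)=\sum_{k\in\Z}v_k(t)e^{ik\delta x}
\]
be the $2\pi/\delta$-periodic extension of $V$. Since $V$ is real, Parseval's identity gives
\begin{equation}\label{pars}
\int_0^T\sum_{k\ge1}|v_k(t)|^2\,dt\le\frac\delta{4\pi}\|V\|_{L^2(I\times\R)}^2.
\end{equation}
Let $u^\delta$ be the solution on $\R$ with potential $V_\delta$ and datum $u_0$. For almost every $\xi$, the sequence $(\widehat{u^\delta}(t,\xi+k\delta))_{k\in\Z}$ evolves under the Hamiltonian on $\ell^2(\Z)$
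\[
H_\xi(t)=\operatorname{diag}\big((\xi+k\delta)^2\big)+\big(v_{k-k'}(t)\big)_{k,k'}.
\]
Denote by $U_\xi$ the unitary propagator of $H_\xi$ from time $0$ to time $T$. We claim that
\begin{equation}\label{sumrule}
\int_0^\delta\sum_{k,k'}|k-k'|\,|U_\xi(k,k')|^2\,d\xi\le\frac12\|V\|_{L^2}^2.
\end{equation}

To prove this, let $U^N_\xi$ be the propagator of the restriction of $H_\xi$ to the indices $|k|\le N$. Let $\mathsf P$ be the projection onto the indices $-N\le k\le0$. The restricted Hamiltonian has the form $\xi^2+2\xi\delta\operatorname{diag}(k)+K_0(t)$, where $K_0$ is Hermitian and independent of $\xi$. We let it act as a derivation on the exterior power $\bigwedge^{N+1}\C^{2N+1}$, and apply Lemma~\ref{trace} with the following choices:
\begin{itemize}
\item $e=e_{-N}\wedge\dots\wedge e_0$;
\item $\Lambda$ is the derivation induced by $2\delta\operatorname{diag}(k)$, minus its lowest eigenvalue, which is simple with eigenvector $e$;
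\item $K$ is the derivation induced by $K_0$.
\end{itemize}
For real $\xi$, the scalars that we have dropped only affect the phase, so that $|a(\xi)|$ is the modulus of the determinant of $\mathsf PU^N_\xi\mathsf P$ on the range of $\mathsf P$. With $B=(1-\mathsf P)U_\xi^N\mathsf P$, unitarity gives
\[
-\ln|a(\xi)|^2=-\ln\det(1-B^*B)\ge\|B\|_{\rm HS}^2=\|\mathsf PU_\xi^N(1-\mathsf P)\|_{\rm HS}^2.
\]

For $-N\le k'\le0<k\le N$, consider the vector obtained from $e$ by replacing $e_{k'}$ with $e_k$. These vectors are orthonormal eigenvectors of $\Lambda$, with eigenvalues $2\delta(k-k')$, and $\Pi Ke$ is their combination with coefficients $v_{k-k'}$. At most $l$ of the pairs satisfy $k-k'=l$. Hence, by Lemma~\ref{trace} and \eqref{pars},
\[
-\int_\R\ln|a|^2\,d\xi\le2\pi\int_0^T\sum_{l\ge1}l\,\frac{|v_l|^2}{2\delta l}\,dt\le\frac14\|V\|_{L^2}^2.
\]
The Dyson series in the interaction picture shows that $U^N_\xi(k,k')\to U_\xi(k,k')$ as $N\to\infty$. Fatou's lemma then gives
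\[
\int_\R\Big(\sum_{k'\le0<k}+\sum_{k\le0<k'}\Big)|U_\xi(k,k')|^2\,d\xi\le\frac12\|V\|_{L^2}^2.
\]
Now cut $\R$ into intervals of length $\delta$ and use $U_{\xi+\delta}(k,k')=U_\xi(k+1,k'+1)$. Each pair $(k,k')$ is counted $|k-k'|$ times, which proves \eqref{sumrule}.

For $R>0$, let $w(\xi)=\min(|\xi|^{1/2},R)$ and $w_\xi=\operatorname{diag}(w(\xi+k\delta))$. Since $|w(\xi)-w(\xi')|^2\le|\xi-\xi'|$, the bound \eqref{sumrule} implies
\[
\frac1\delta\int_0^\delta\|w_\xi U_\xi-U_\xi w_\xi\|_{\rm HS}^2\,d\xi\le\frac12\|V\|_{L^2}^2.
\]
Because $u_0$ is supported in one period, $\sum_k|\widehat{u_0}(\xi+k\delta)|^2=\delta^{-1}\|u_0\|_{L^2}^2$ for \emph{every} $\xi$. The triangle inequality in $L^2((0,\delta);\ell^2)$ and the unitarity of $U_\xi$ therefore yield
\[
\|w(D)u^\delta(T)\|_{L^2}\le\|w(D)u_0\|_{L^2}+\frac1{\sqrt2}\|V\|_{L^2}\|u_0\|_{L^2}.
\]
Finally, $\|u^\delta(T)-u(T)\|_{L^2}\le\|(V_\delta-V)u\|_{L^1_tL^2_x}$, which tends to zero with $\delta$. Letting $\delta\to0$ and then $R\to\infty$, we obtain \eqref{H12est}.
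\end{proof}

\subsection{The bilinear estimate for large real potentials}

\begin{proposition}\label{keyprop}
If $V$ is real, the solution of \eqref{S} satisfies \eqref{key} on $I\times\R$, with a constant independent of $T$.
\end{proposition}

\begin{proof}
Let $m=\|u_0\|_{L^2}^2$, $\rho=|u|^2$ and $\omega(x)=\int_{-\infty}^x\rho-\int_x^{\infty}\rho$. Then $|\omega|\le m$ and $\partial_x\omega=2\rho$. We apply \eqref{virial} with $v=u$ and $f=Vu$. In this case $r_u=0$ and $s_u=-2\rho\,\partial_xV$, so that
\[
\frac{d\cI}{dt}=4\|\partial_x\rho\|_{L^2}^2+2\int_\R V\,(\omega\,\partial_x\rho+2\rho^2)\,dx,\qquad
\cI=2\im\int_\R\omega\,\bar u\,\partial_xu\,dx.
\]
We have $\|\rho\|_{L^\infty}^{3/2}\le\frac32\int\rho^{1/2}|\partial_x\rho|\le\frac32m^{1/2}\|\partial_x\rho\|_{L^2}$, and thus
\[
\|\rho^2\|_{L^2}\le m^{\frac12}\|\rho\|_{L^\infty}^{\frac32}\le\tfrac32\,m\,\|\partial_x\rho\|_{L^2}.
\]
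Integrating in time, we get
\[
4\|\partial_x\rho\|_{L^2_{t,x}}^2\le2\sup_{t\in I}|\cI(t)|+8m\|V\|_{L^2_{t,x}}\|\partial_x\rho\|_{L^2_{t,x}}.
\]
It is shown in Appendix~\ref{appB} that
\begin{equation}\label{Ibound}
|\cI(t)|\lesssim m\,\|u(t)\|_{\dHh}^2.
\end{equation}
Together with \eqref{H12est}, the last two inequalities give \eqref{key}.
\end{proof}

\section{Proof of the main theorem}\label{proof}

\subsection{Strategy of proof}
We treat $L$ as the only unknown, and recover the short waves by solving linear equations along the characteristics. Proposition~\ref{pert} then gives local solutions. They can be continued as long as the $L^2_{t,x}$ norms of the restrictions of $L$ to the characteristics stay bounded. By \eqref{key}, these norms satisfy a linear integral inequality whose kernel is the distribution of mass among the characteristics, and this distribution does not depend on time. On a short time interval, a characteristic is influenced only by nearby ones, which carry little mass. This gives global existence. For large times, the characteristics that carry most of the mass are ordered by their velocities. The inequality is then triangular up to a small error, and \eqref{bound} follows.

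Reversing time only changes the signs of the coefficients, so we consider $t\ge0$. After a dilation in $x$, and a complex conjugation if $\alpha_j<0$, the results of Section~\ref{lin} apply to $i\partial_tu+\alpha_j\partial_x^2u=\beta_jVu$ with $V$ real, up to changes in the constants.

\subsection{Reduction to the characteristics}
Let $I=[t_0,t_1]$.

\begin{lemma}\label{char}
Let $c\neq0$.
\begin{enumerate}
\item If $L\in\cY(I)$, then $L^\eta(t)=L(t,\cdot,\eta+ct)$ defines a continuous map $\eta\mapsto L^\eta$ from $\R$ to $L^2(I\times\R)$, and $\|L^\eta\|_{L^2}\le|c|^{-1/2}\|L\|_{\cY(I)}$ for every $\eta$.
\item Let $\eta\mapsto g^\eta$ belong to $L^1(\R;L^2(I\times\R))$, and set $G(t,\cdot,y)=g^{y-ct}(t)$. Then
\[
\|G\|_{L^2_yL^1_tL^2_x}^2\le\frac2{|c|}\Big(\sup_J\int_J\|g^\eta\|_{L^2}\,d\eta\Big)\int_\R\|g^\eta\|_{L^2}\,d\eta,
\]
where $J$ runs over the intervals of length $|c||I|$.
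\end{enumerate}
\end{lemma}

\begin{proof}
The bound in (1) follows from the change of variable $y=\eta+ct$. Continuity is clear for finite sums of products $\chi(y)F(t,x)$ with $\chi\in C_c(\R)$, and these are dense in $\cY(I)$.

For (2), extend $g^\eta$ by zero outside $I$, and divide $\R$ into consecutive intervals $J_k$ of length $|c||I|$. Then
\[
\int_I\|G(t,\cdot,y)\|_{L^2}\,dt=\sum_k\Theta_k(y),\qquad
\Theta_k(y)=\frac1{|c|}\int_{J_k}\Big\|g^\eta\Big(\frac{y-\eta}c\Big)\Big\|_{L^2_x}d\eta.
\]
Minkowski's inequality gives $\|\Theta_k\|_{L^2}\le|c|^{-1/2}\int_{J_k}\|g^\eta\|_{L^2}\,d\eta$. The function $\Theta_k$ is supported in $J_k+cI$, and almost every $y$ lies in at most two of these sets. The estimate follows.
\end{proof}

For a solution on $I$, set
\[
u_j^\eta(t)=S_j(t,\cdot,\eta+c_jt),\qquad L_j^\eta(t)=L(t,\cdot,\eta+c_jt),\qquad g_j^\eta=\partial_x|u_j^\eta|^2.
\]
In the variables $(t,x,\eta)$, the equation for $S_j$ contains no derivative in $\eta$, and its right-hand side lies in $L^1_\eta L^1_tL^{4/3}_x$. By Fubini's theorem, for almost every $\eta$, the function $u_j^\eta$ belongs to $L^2(I;\Hh)\subset L^2(I;L^4)$ and solves, in Duhamel form,
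\begin{equation}\label{eqchar}
i\partial_tu_j^\eta+\alpha_j\partial_x^2u_j^\eta=\beta_jL_j^\eta u_j^\eta,\qquad u_j^\eta(t_0)=S_j(t_0,\cdot,\eta+c_jt_0).
\end{equation}
It is therefore the solution given by Proposition~\ref{pert}. By that proposition and Lemma~\ref{char}(1), $g_j\in L^1_\eta(L^2(I\times\R))$. Integrating the equation for $L$, we find that for almost every $y$ and all $t\in I$,
\begin{equation}\label{eqL}
L(t,\cdot,y)=L(t_0,\cdot,y)+\sum_j\gamma_j\int_{t_0}^tg_j^{\,y-c_jt'}(t')\,dt'.
\end{equation}

Conversely, given data in $\cX$ at time $t_0$ and $L\in\cY(I)$, the equations \eqref{eqchar} define $u_j\in L^2_\eta(C(I;\Hh))$, and hence $S\in C(I;L^2_y\Hh_x)$. By Lemma~\ref{char}(2), the right-hand side of \eqref{eqL} then defines an element $\Psi(L)$ of $\cY(I)$. The solutions are exactly the fixed points of $\Psi$.

\subsection{Local well-posedness}
Let $\bar c=\max_j|c_j|$.

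\begin{proposition}\label{local}
For every $R>0$ there is $\varepsilon_R>0$ with the following property. Let $0<T\le1$, and let $\mathcal O$ be the open set of data such that
\begin{equation}\label{cond}
\|(S^0,L^0)\|_{\cX}<R,\qquad\sup_{|J|=\bar cT}\int_J\|S^0(\cdot,y)\|_{\Hh}^2\,dy<\varepsilon_R,
\end{equation}
where $J$ denotes an interval. Every datum in $\mathcal O$ gives a solution on $[0,T]$, and the resulting map $\mathcal O\to C([0,T];\cX)$ is $C^\infty$. Moreover, two solutions with the same data in $\cX$ agree on their common interval of definition.
\end{proposition}

\begin{proof}
Let $L,\widetilde L$ lie in the closed ball of radius $2R$ of $\cY=\cY([0,T])$. Lemma~\ref{char}(1) and Proposition~\ref{pert} give
\[
\|g_j^\eta\|_{L^2}\le C_R\|S^0(\cdot,\eta)\|_{\Hh}^2,\qquad
\|g_j^\eta-\widetilde g_j^{\,\eta}\|_{L^2}\le C_R\|S^0(\cdot,\eta)\|_{\Hh}^2\|L-\widetilde L\|_{\cY}.
\]
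By Lemma~\ref{char}(2) and \eqref{cond},
\[
\|\Psi(L)-L^0\|_{\cY}\le C_R\,\varepsilon_R^{\frac12},\qquad
\|\Psi(L)-\Psi(\widetilde L)\|_{\cY}\le C_R\,\varepsilon_R^{\frac12}\|L-\widetilde L\|_{\cY}.
\]
For $\varepsilon_R$ small, $\Psi$ is thus a contraction of the ball into its interior.

The linear maps $L\mapsto L_j^\eta$ are bounded uniformly in $\eta$, and the derivatives of $\cU_V$ and $\cB_V$ are bounded on bounded sets. By Taylor's formula, $\Psi(L)$ and $S$ are therefore $C^\infty$ functions of $L$ and of the data. The implicit function theorem gives the smoothness of the solution map.

Finally, consider two solutions on a compact interval that agree at some time. Take $R$ larger than their norms in $\cY$ and in $C_t\cX$. The condition \eqref{cond} holds at that time for $T$ small, so they agree on a further interval of length $T$. Uniqueness follows by continuity.
\end{proof}

\subsection{Global existence}
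Fix data in $\cX$, and let $(S,L)$ be the solution on its maximal interval $[0,T^*)$. Since $L$ is real, the functions
\[
m_j(\eta)=\|u_j^\eta(t)\|_{L^2}^2=\|S_j^0(\cdot,\eta)\|_{L^2}^2
\]
do not depend on $t$, and $\sum_j\int m_j=M$. For $I=[t_0,t_1]\subset[0,T^*)$, set
\[
\ell_j(\eta)=\|L_j^\eta\|_{L^2(I\times\R)},\qquad A_I=\sup_{j,\eta}\ell_j(\eta),\qquad
\cN(t)=\|L(t)\|_{L^2}+\|S(t)\|_{L^2_y\dHh_x}.
\]
By Lemma~\ref{char}(1), $A_I$ is finite. Propositions~\ref{H12} and~\ref{keyprop} give, for almost every $\eta$,
\begin{align}
\sup_{t\in I}\|u_j^\eta(t)\|_{\dHh}&\lesssim\|u_j^\eta(t_0)\|_{\dHh}+m_j(\eta)^{\frac12}\ell_j(\eta),\label{u}\\
\|g_j^\eta\|_{L^2(I\times\R)}&\lesssim m_j(\eta)^{\frac12}\|u_j^\eta(t_0)\|_{\dHh}+m_j(\eta)\,\ell_j(\eta).\label{g}
\end{align}
In view of \eqref{eqL} and Lemma~\ref{char}(2), it follows that
\begin{equation}\label{N}
\sup_{t\in I}\cN(t)+\|\partial_tL\|_{L^2_y(L^1(I;L^2_x))}\le C_M\big(\cN(t_0)+A_I\big).
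\end{equation}
None of these constants depends on $I$.

The characteristics of the $l$-th family that can influence the characteristic $(j,\eta)$ during $I$ are those with label in
\[
\cP_l(j,\eta)=\big\{\eta'\in\R:\ \eta'+c_lt'=\eta+c_jt\ \text{ for some }t_0\le t'\le t\le t_1\big\}.
\]

\begin{lemma}\label{ineq}
There is a constant $C_0$, independent of $I$ and of the solution, such that for all $j$ and $\eta$,
\begin{equation}\label{volterra}
\ell_j(\eta)\le C_0(1+M^{\frac12})\,\cN(t_0)+C_0\sum_l\int_{\cP_l(j,\eta)}m_l(\eta')\,\ell_l(\eta')\,d\eta'.
\end{equation}
\end{lemma}

\begin{proof}
Fix $(j,\eta)$. In \eqref{eqL}, replace $g_l^{\eta'}$ by zero for $\eta'\notin\cP_l(j,\eta)$. This produces an element of $\cY(I)$ with the same restriction as $L$ to the characteristic $y=\eta+c_jt$. The two parts of Lemma~\ref{char} thus give
\[
\ell_j(\eta)\lesssim\|L(t_0)\|_{L^2}+\sum_l\int_{\cP_l(j,\eta)}\|g_l^{\eta'}\|_{L^2}\,d\eta'.
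\]
We conclude by \eqref{g} and the Cauchy--Schwarz inequality.
\end{proof}

Each set $\cP_l(j,\eta)$ is contained in an interval of length $4\bar c|I|$. Since the $m_l$ are fixed integrable functions, there is $\delta_0>0$ such that
\[
C_0\sum_l\int_{\cP_l(j,\eta)}m_l\le\frac12\qquad\text{for all }j,\eta,\text{ whenever }|I|\le\delta_0.
\]
For such $I$, \eqref{volterra} gives $A_I\le C_M\cN(t_0)$, and then \eqref{N} gives $\cN(t_1)\le C_M\cN(t_0)$.

Assume that $T^*<\infty$. Iterating these bounds finitely many times, we find that $\cN(t)$ and $A_{[0,t]}$ are bounded on $[0,T^*)$. By \eqref{u}, there is then a constant $C'$ such that
\[
\|S_j(t,\cdot,y)\|_{\Hh}\le C'\|S_j^0(\cdot,y-c_jt)\|_{\Hh}
\]
for every $t<T^*$ and almost every $y$. Consequently, all the states $(S,L)(t)$ with $t<T^*$ satisfy \eqref{cond} with the same $R$ and the same $T$. Proposition~\ref{local} extends the solution beyond $T^*$, which is a contradiction. Hence $T^*=+\infty$.

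The same argument shows that any bounded time interval is covered by finitely many applications of Proposition~\ref{local}. As the conditions \eqref{cond} are open, the flow is a composition of smooth maps in a neighborhood of the given data. This proves part (2) of Theorem~\ref{main}.

If the derivatives of order at most $m$ of the data lie in $\cX$, then their translates by $h\in\R^2$ form a $C^m$ map from $\R^2$ to $\cX$. The flow commutes with translations. By part (2), the translates of the solution form a $C^m$ map from $\R^2$ to $C([0,T];\cX)$ for every $T$. This gives part (3), the regularity in time being read off from \eqref{LS}.

\subsection{End of the proof of Theorem~\ref{main}}
It remains to prove part (1). We shall find $t_0$ such that
\begin{equation}\label{goal}
\sup_{t_1>t_0}A_{[t_0,t_1]}<+\infty.
\end{equation}
Set $k_0=2C_0M+n$ and $\varepsilon=2^{-k_0-1}/C_0$. Choose $R>0$ such that $\sum_j\int_{|\eta|>R}m_j\le\varepsilon$, and then $t_0>0$ such that
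\[
|c_j-c_l|\,t_0>2R\qquad\text{whenever }c_j\ne c_l.
\]

We divide the characteristics $(j,\eta)$ with $|\eta|\le R$ into blocks. For each value $c$ taken by the $c_j$, cut $[-R,R]$ into intervals on which $\sum_{j:\,c_j=c}m_j$ has integral at most $1/(2C_0)$. A block consists of all $(j,\eta)$ with $c_j=c$ and $\eta$ in one of these intervals. This can be done with $k_1\le k_0$ blocks in total. We number the blocks so that $|c|$ is nonincreasing. Blocks with the same velocity are numbered from front to back, that is, by decreasing $\eta$ if $c>0$ and by increasing $\eta$ if $c<0$.

Suppose that $|\eta|,|\eta'|\le R$ and $\eta'\in\cP_l(j,\eta)$. We claim that the block of $(l,\eta')$ does not come after that of $(j,\eta)$. By symmetry, assume $c_j>0$. For some $t_0\le t'\le t$,
\[
2R\ge\eta'-\eta=c_jt-c_lt'\ge(c_j-c_l)\,t'.
\]
The choice of $t_0$ forces $c_l\ge c_j$. If $c_l=c_j$, the same inequality gives $\eta'\ge\eta$. This proves the claim.

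Let $A_k$ be the supremum of $\ell_j(\eta)$ over the $k$-th block, and put
\[
Z=C_0(1+M^{\frac12})\,\cN(t_0)+C_0\varepsilon A_I.
\]
By \eqref{volterra} and the claim, $A_k\le Z+\frac12\sum_{k'\le k}A_{k'}$. By induction, $A_k\le2^kZ$. Applying \eqref{volterra} once more, now to an arbitrary characteristic, we obtain
\[
A_I\le Z+\frac12\sum_{k=1}^{k_1}A_k\le2^{k_0}Z=2^{k_0}C_0(1+M^{\frac12})\,\cN(t_0)+\frac12A_I.
\]
Since $A_I$ is finite, \eqref{goal} follows.

Together with \eqref{N} and the conservation of mass, \eqref{goal} gives \eqref{bound}. It also shows that $\partial_tL\in L^2_y(L^1([t_0,\infty);L^2_x))$. By dominated convergence, $L(t)$ is a Cauchy family in $L^2(\R^2)$ as $t\to+\infty$. Theorem~\ref{main} is proved.\qed

\subsection{Proof of Theorem~\ref{thF}}
Fix $T>0$ and let $I=[-T,T]$. The results of Section~\ref{lin} hold on $I$ by time reversal. For a solution in the stated class, the potential $V(y)=\pm2\int_{-\infty}^y\partial_x|q|^2\,dy'$ is a bounded continuous function of $y$ with values in $L^2(I\times\R;\R)$. By Proposition~\ref{pert}, $q(\cdot,\cdot,y)=\cU_{V(y)}q^0(\cdot,y)$ for almost every $y$. Thus \eqref{Fokas} is equivalent to
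\[
V(y)=\pm2\int_{-\infty}^y\cB_{V(y')}\big(q^0(\cdot,y'),q^0(\cdot,y')\big)\,dy'.
\]
On the ball $\|V\|_{L^2}\le A$, both the integrand and its Lipschitz constant are bounded by the integrable function $C_{A,T}\|q^0(\cdot,y')\|_{\Hh}^2$. Picard iteration gives a unique solution near $y=-\infty$, which continues uniquely as long as it stays bounded.

Let $M=\|q^0\|_{L^2}^2$. By \eqref{key} and Gronwall's lemma,
\[
\|V(y)\|_{L^2}\le CM^{\frac12}e^{CM}\|q^0\|_{L^2_y\dHh_x},
\]
with $C$ independent of $T$. Hence $V$ exists for all $y$, and by uniqueness the solutions for different $T$ are compatible. Finally, \eqref{H12est} gives
\[
\|q(t)\|_{L^2_y\dHh_x}\le(1+CMe^{CM})\|q^0\|_{L^2_y\dHh_x}\le e^{2CM}\|q^0\|_{L^2_y\dHh_x}.
\]
This proves the theorem.\qed

\appendix

\section{The bilinear virial identity}\label{appA}

We recall the identity of \cite{CGT,PV}, with source terms. For $u\in C^1(I;H^\infty(\R))$ and $f=(i\partial_t+\partial_x^2)u$, define
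\begin{gather*}
\rho_u=|u|^2,\qquad p_u=2\im(\bar u\,\partial_xu),\qquad e_u=4|\partial_xu|^2-\partial_x^2\rho_u,\\
r_u=2\im(f\bar u),\qquad s_u=2\re(\bar f\,\partial_xu-\bar u\,\partial_xf).
\end{gather*}
Differentiation gives
\[
\partial_t\rho_u+\partial_xp_u=r_u,\qquad\partial_tp_u+\partial_xe_u=s_u.
\]
For two such functions $u$ and $v$, let
\[
\cI(t)=\iint_{x>x'}\big(p_u(x)\rho_v(x')-\rho_u(x)p_v(x')\big)\,dx\,dx'.
\]
The flux terms contribute to $d\cI/dt$ the quantity
\begin{multline*}
\int_\R\big(e_u\rho_v+\rho_ue_v-2p_up_v\big)\,dx\\
=\int_\R\big(4|\partial_xu|^2|v|^2+4|u|^2|\partial_xv|^2+2\partial_x\rho_u\,\partial_x\rho_v-2p_up_v\big)\,dx.
\end{multline*}
Since $2\bar u\,\partial_xu=\partial_x\rho_u+ip_u$, and likewise for $v$, the last integrand equals $4|\partial_x(u\bar v)|^2$. Therefore
\begin{multline}\label{virial}
\frac{d\cI}{dt}=4\|\partial_x(u\bar v)\|_{L^2}^2\\
+\iint_{x>x'}\big(s_u(x)\rho_v(x')+p_u(x)r_v(x')-r_u(x)p_v(x')-\rho_u(x)s_v(x')\big)\,dx\,dx'.
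\end{multline}

\section{Proof of the estimate \eqref{Ibound}}\label{appB}

We keep the notation of the proof of Proposition~\ref{keyprop}. Since $|\cI|\le2\|u\|_{\dHh}\|\omega u\|_{\dHh}$, it is enough to show that $\|\omega u\|_{\dHh}\lesssim m\|u\|_{\dHh}$. Expressing the $\dHh$ norm by finite differences and using $|\omega|\le m$, we get
\[
\|\omega u\|_{\dHh}^2\lesssim m^2\|u\|_{\dHh}^2+\int_\R\rho(x)\int_\R\frac{|\omega(x+h)-\omega(x)|^2}{h^2}\,dh\,dx.
\]
Let $\rho^*$ be the Hardy--Littlewood maximal function of $\rho$. Then
\[
|\omega(x+h)-\omega(x)|\lesssim\min\big(m,|h|\rho^*(x)\big),
\]
so the inner integral is at most $Cm\rho^*(x)$. By the maximal inequality, the embedding $\dot H^{1/4}\subset L^4$ and interpolation, the double integral is bounded by
\[
Cm\|\rho\|_{L^2}^2=Cm\|u\|_{L^4}^4\lesssim m^2\|u\|_{\dHh}^2.
\]
This proves \eqref{Ibound}.

\end{document}
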